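\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pd}{\mathsf{d}}
\newcommand{\pe}{\mathsf{e}}
\newcommand{\px}{\mathsf{x}}
\newcommand{\py}{\mathsf{y}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\poly}{\mathrm{poly}}

\title{Finding a Shortest Path under Modularity and Label Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parity constraint on a path has two standard generalizations: one prescribes its length modulo $q$, and the other forbids some labels in a group-labeled graph. For a fixed modulus or a fixed finite abelian group, graph minor theory decides in polynomial time whether a feasible path exists. Less is known about finding a shortest one.

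In this paper, we show that a shortest $s$--$t$ path of length $p$ modulo $q$ in an undirected graph can be found in randomized $n^{q+O(1)}$ time when $q$ is a power of two. The algorithm is elementary and only evaluates determinants. Its exponent is optimal up to a factor $O(\log q)$ under the usual hypothesis on binary constraint satisfaction. Moreover, with parameter $q$, it is W[1]-hard even to approximate the shortest length within any factor $o(q)$. The same construction proves that finding a shortest path with $q$ labels forbidden is W[1]-hard already in $\ZZ$-labeled graphs. It also rules out an efficient approximation scheme for this problem and for the min-sum disjoint paths problem, unless $\mathrm{FPT}=\mathrm{W[1]}$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
A shortest odd $s$--$t$ path in an undirected graph can be found by weighted matching. Larger moduli are considerably more difficult, even when we ask only for existence. Arkin, Papadimitriou, and Yannakakis~\cite{APY} showed how to find a path whose length differs from $p$ modulo $q$, but the problem of attaining a given residue remained open for over thirty years. Liu and Yoo~\cite{LY} settled it using graph minor theory. For each fixed $q$, their algorithm takes $O(n^8)$ time on a simple graph with $n$ vertices. In particular, the exponent does not depend on $q$.

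A parallel line of research concerns group-labeled graphs. Here each arc carries an element of a group $\Gamma$, which is inverted when the arc is traversed backward. We consider the following two problems:
\begin{itemize}
\item[(I)] finding an $s$--$t$ path with a prescribed label, and
\item[(II)] finding an $s$--$t$ path whose label avoids $q$ given elements.
\end{itemize}
Huynh~\cite{Huynh} solved Problem~(I) in polynomial time for each fixed finite abelian group. Problem~(II) is easy for $q=1$. Kawase, Kobayashi, and Yamaguchi~\cite{KKY} proposed increasing $q$ as a way of approaching Problem~(I). They solved the case $q=2$ for all groups, and thereby obtained an algorithm for Problem~(I) over $\ZZ_3$ that does not need graph minor theory.

For shortest paths, the case $q=1$ of Problem~(II) is well understood. Kobayashi and Toyooka~\cite{KT} gave an algebraic algorithm for fixed finite abelian groups, and Iwata and Yamaguchi~\cite{IY} gave a strongly polynomial one for arbitrary groups. Over $\ZZ_2^d$, cancellation in characteristic two solves the shortest version of Problem~(I) in randomized time polynomial in $n$ and $2^d$ (cf.~\cite{BHT,Wahlstrom,EKW}).

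These results suggest two questions. Can one find shortest paths for moduli greater than two by elementary means? And can the exponent be kept independent of the modulus, or of the number of forbidden labels?

\subsection{Our contribution}
We answer the first question positively for all powers of two. The result holds for a \emph{$\Gamma$-weighted graph}, in which the weight of a path is the sum of its edge weights, regardless of direction.

\begin{theorem}\label{thm:algorithm}
Let $\Gamma=\ZZ_{q_1}\times\dots\times\ZZ_{q_r}$, where each $q_i\geq2$ is a power of two, and let $\delta\coloneqq\sum_i(q_i/2-1)$. Suppose that we are given a $\Gamma$-weighted graph $G=(V,E)$, costs $c\colon E\to\{0,1,\dots,C\}$, distinct vertices $s,t$, and $\alpha\in\Gamma$. Then one can find a minimum-cost $s$--$t$ path of weight $\alpha$, or conclude that there is none, in
\[(|E|+1)^{\delta}\cdot\poly(n,|\Gamma|,C)\]
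time, with error probability at most $1/n$. In particular, if $q$ is a power of two, then a shortest $s$--$t$ path of length $p$ modulo $q$ can be found in $n^{q+O(1)}$ time.
\end{theorem}

The answer to the second question is negative, even if a large approximation ratio is allowed. Below, Hypothesis~(H) is the assumption that binary constraint satisfaction with $k$ constraints cannot be solved with exponent $o(k/\log k)$ (see Section~\ref{sec:assumptions}).

\begin{theorem}\label{thm:modular}
The following hold for the problem of finding a shortest $s$--$t$ path of length $p$ modulo $q$ in an unweighted undirected graph, even when $q$ is restricted to powers of two.
\begin{itemize}
\item[$(1)$] It is $\mathrm{W[1]}$-hard with parameter $q$. Under Hypothesis~{\rm(H)}, it cannot be solved in $f(q)\cdot n^{o(q/\log q)}$ time.
\item[$(2)$] Let $\rho(q)\geq1$ be any computable function with $\rho(q)=o(q)$. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no $\rho(q)$-approximation algorithm runs in $f(q)\cdot n^{O(1)}$ time.
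\end{itemize}
\end{theorem}

Thus, under Hypothesis~(H), the best exponent for powers of two is linear in $q$ up to a logarithmic factor, whereas existence can be decided with exponent $8$. A similar lower bound holds for group-labeled graphs, already over the simplest abelian groups.

\begin{theorem}\label{thm:labels}
Consider finding a shortest $s$--$t$ path under one of the following constraints:
\begin{itemize}
\item[{\rm(a)}] its label avoids $q$ given elements, in a $\ZZ$-labeled graph;
\item[{\rm(b)}] its label is prescribed, in a $\ZZ_q$-labeled graph;
\item[{\rm(c)}] its label is prescribed, in a $(\ZZ_a)^q$-labeled graph, where $a\geq3$ is any fixed integer.
\end{itemize}
Each problem is $\mathrm{W[1]}$-hard with parameter $q$, and under Hypothesis~{\rm(H)} it cannot be solved in $f(q)\cdot n^{o(q/\log q)}$ time. Unless $\mathrm{FPT}=\mathrm{W[1]}$, it has no $(1+\varepsilon)$-approximation scheme running in $f(q,\varepsilon)\cdot n^{O(1)}$ time.
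\end{theorem}

The condition $a\geq3$ in (c) is sharp, because the case $a=2$ is Theorem~\ref{thm:algorithm} with $\delta=0$.

All the lower bounds come from one graph, in which the existence of a certain kind of path is characterized by a constraint satisfaction problem (Theorem~\ref{thm:characterization}). The obstacle is that abelian labels do not record the order in which edges are traversed. We therefore use labels only to control directions. The order is then forced by the requirement that the solution be a single path.

We emphasize that our upper and lower bounds nearly meet only for powers of two. For other moduli, and for the problems in Theorem~\ref{thm:labels}, this paper proves lower bounds only. We also do not know whether an $O(q)$-approximation is possible in Theorem~\ref{thm:modular}-(2).

\subsection{Disjoint paths problem}
The \emph{min-sum $k$-disjoint paths problem} asks for vertex-disjoint paths joining $k$ given terminal pairs with minimum total length. Bj\"orklund and Husfeldt~\cite{BH} gave a randomized polynomial-time algorithm for $k=2$, and Zhao and Xiao~\cite{ZX} recently gave a deterministic one for each fixed $k$. The problem is W[1]-hard with parameter $k$ by a result of Bentert, Nichterlein, Renken, and Zschoche~\cite{BNRZ}.

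As shown in~\cite{KKY}, $k$ disjoint paths can be encoded by one path labeled in the alternating group $A_{2k-1}$. Hence the shortest versions of Problems~(I) and (II) are W[1]-hard over alternating groups. This is the closest earlier lower bound that we know of. It needs non-abelian groups of order $2^{\Theta(k\log k)}$, and it does not apply to lengths modulo $q$.

Our construction gives in return an inapproximability result for disjoint paths.

\begin{corollary}\label{cor:disjoint}
Unless $\mathrm{FPT}=\mathrm{W[1]}$, the min-sum $k$-disjoint paths problem in unweighted undirected graphs has no $(1+\varepsilon)$-approximation scheme running in $f(k,\varepsilon)\cdot n^{O(1)}$ time.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:preliminaries} fixes the terminology and the complexity assumptions, and recalls a determinant formula. Theorem~\ref{thm:algorithm} is proved in Section~\ref{sec:algorithm}. In Section~\ref{sec:characterization}, we construct the graph behind the lower bounds and state its characterization. Assuming that characterization, Section~\ref{sec:hardness} derives Theorems~\ref{thm:modular} and \ref{thm:labels} and Corollary~\ref{cor:disjoint}. Its proof is completed in Section~\ref{sec:proof}.

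\section{Preliminaries}\label{sec:preliminaries}
\subsection{Terms and notations}
Graphs are finite and simple, and $n$ denotes the number of vertices. Groups are abelian and written additively. We write $[m]\coloneqq\{1,\dots,m\}$. A \emph{path} has no repeated vertex, and its \emph{length} is its number of edges. Given values $a_e$ on the edges, we write $a^X\coloneqq\prod_{e\in X}a_e$ for an edge set or a path $X$.

A \emph{$\Gamma$-weighted graph} is an undirected graph with a mapping $\lambda\colon E\to\Gamma$. The \emph{weight} of a path $P$ is $\lambda(P)\coloneqq\sum_{e\in P}\lambda(e)$. Its \emph{cost} $c(P)$ is defined in the same way.

In a \emph{$\Gamma$-labeled graph}, each edge $e$ has a tail, a head, and a label $\psi(e)\in\Gamma$. A path may traverse $e$ \emph{forward} (from tail to head) or \emph{backward}. The edge then contributes $\psi(e)$ or $-\psi(e)$, respectively, and the \emph{label} of the path is the sum of these contributions. The two models coincide when $\Gamma=\ZZ_2^d$.

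\subsection{Assumptions}\label{sec:assumptions}
We refer to~\cite{Book} for parameterized complexity. In running times, $f$ is an arbitrary computable function.

An instance of \emph{binary constraint satisfaction} (binary CSP) has variables over a finite domain and $k$ constraints. Each constraint names two distinct variables and lists their allowed pairs of values. The question is whether some assignment satisfies all the constraints. This problem is W[1]-hard with parameter $k$, since a clique of size $j$ can be described by $\binom j2$ constraints. For the bounds on exponents we assume the following.

\begin{description}
\item[Hypothesis (H).] Binary CSP instances of size $N$ with $k$ constraints cannot be solved in $f(k)\cdot N^{o(k/\log k)}$ time.
\end{description}

Marx~\cite{Marx} derived (H) from the Exponential Time Hypothesis. We assume (H) directly, because a refutation of the latter has recently been claimed (see~\cite[Section~1.1]{ZX}). Our W[1]-hardness and inapproximability results use neither hypothesis. All our reductions are deterministic, so they also apply to randomized algorithms under the randomized versions of the assumptions.

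\subsection{Generating paths by a determinant}
The following kind of cancellation is well known (see, e.g., \cite{BHT,Wahlstrom,EKW}).

Let $R$ be a commutative ring of characteristic two. Let $H$ be a graph with distinct vertices $s,t$ and with a value $a_e\in R$ on each edge. Form the symmetric matrix indexed by $V(H)$ that has $1$ on the diagonal, $a_e$ in the two positions of each edge $e$, and $0$ elsewhere. Let $D(H)$ be its minor obtained by deleting row $t$ and column $s$.

\begin{lemma}\label{lem:det}
We have $D(H)=\sum_P a^P\sum_M(a^M)^2$, where $P$ ranges over the $s$--$t$ paths in $H$ and $M$ ranges over the matchings in $H-V(P)$, including the empty one.
\end{lemma}

\begin{proof}
Signs play no role in $R$. The terms of $D(H)$ come from bijections $V(H)\setminus\{t\}\to V(H)\setminus\{s\}$ that send each vertex to itself or to a neighbor. Such a bijection consists of a directed $s$--$t$ path and a permutation of the remaining vertices.

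If the permutation has a cycle of length at least three, reverse the one that contains the least vertex, in a fixed order, among all such cycles. This operation is an involution without fixed points, and it preserves the value of the term. Hence these terms cancel. Each remaining permutation consists of fixed points, which contribute $1$, and transpositions along the edges $e$ of a matching, which contribute $a_e^2$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}
In this section, we prove Theorem~\ref{thm:algorithm}. If we record the weights in the values $a_e$, then Lemma~\ref{lem:det} reports $\lambda(P)+2\lambda(M)$ instead of $\lambda(P)$. This is harmless over $\ZZ_2^d$, but already modulo $4$ a matching can make a path appear to have the desired weight.

We remove the weight of $M$ by adding one correction for each of its edges. This seems to require exponentially many determinants. However, every product of more than $\delta$ corrections is zero. The nilpotency behind this is the one used by Olson~\cite{Olson} for zero-sum sequences in $p$-groups.

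\subsection{Algorithm description}
Let $\FF$ be a smallest field of characteristic two with at least $n^2(|E|+1)$ elements. The group algebra $\FF[\Gamma]$ has a basis $\{z^\gamma\mid\gamma\in\Gamma\}$ with $z^\beta z^\gamma=z^{\beta+\gamma}$. Using indeterminates $Y$ and $\xi_e$ $(e\in E)$, define
\[a_e\coloneqq\xi_eY^{c(e)}z^{\lambda(e)},\qquad u_e\coloneqq\xi_e^2Y^{2c(e)}\bigl(1+z^{2\lambda(e)}\bigr).\]
Let
\begin{equation}\label{eq:Phi}
\Phi\coloneqq\sum_{X}u^X\cdot D(G-V(X)),
\end{equation}
where $X$ ranges over the matchings in $G-\{s,t\}$ with at most $\delta$ edges.

We use two procedures. The first computes the optimal cost.

\begin{description}
\setlength{\itemsep}{0mm}
\item[{\sc ComputeCost}$(G,s,t,\alpha)$]
\item[Input:] An instance as in Theorem~\ref{thm:algorithm}.
\item[Output:] The minimum cost of an $s$--$t$ path of weight $\alpha$, or $\infty$ if there is none.
\item[Step 1.] Substitute independent, uniformly random elements of $\FF$ for the $\xi_e$.
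\item[Step 2.] Compute $\Phi\in\FF[\Gamma][Y]$ by \eqref{eq:Phi}.
\item[Step 3.] Return the least $j$ such that the coefficient of $z^\alpha Y^j$ in $\Phi$ is non-zero, or $\infty$ if there is no such $j$.
\end{description}

The second recovers a path.

\begin{description}
\setlength{\itemsep}{0mm}
\item[{\sc FindPath}$(G,s,t,\alpha)$]
\item[Input:] An instance as in Theorem~\ref{thm:algorithm}.
\item[Output:] A minimum-cost $s$--$t$ path of weight $\alpha$, or a report that there is none.
\item[Step 1.] Let $j^\ast\coloneqq$ {\sc ComputeCost}$(G,s,t,\alpha)$. If $j^\ast=\infty$, report that there is none.
\item[Step 2.] For each edge $e$ in turn, replace $G$ by $G-e$ if {\sc ComputeCost}$(G-e,s,t,\alpha)$ returns $j^\ast$.
\item[Step 3.] Return the remaining edges.
\end{description}

\subsection{Correctness (proof of Theorem~\ref{thm:algorithm})}
\begin{lemma}\label{lem:nilpotent}
If $X\subseteq E$ and $|X|>\delta$, then $u^X=0$.
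\end{lemma}

\begin{proof}
Let $z_i\in\FF[\Gamma]$ be the basis element of a generator of the factor $\ZZ_{q_i}$. Let $J$ be the ideal generated by $1+z_1^2,\dots,1+z_r^2$. Every $z^{2\gamma}$ is a product of powers of the $z_i^2$, and hence $1+z^{2\gamma}\in J$.

Since $q_i/2$ is a power of two, we have $(1+z_i^2)^{q_i/2}=1+z_i^{q_i}=0$. Any product of $\delta+1$ generators of $J$ contains some $1+z_i^2$ at least $q_i/2$ times. Thus $J^{\delta+1}=0$.
\end{proof}

\begin{lemma}\label{lem:Phi}
With $P$ and $M$ ranging as in Lemma~$\ref{lem:det}$ for $H=G$, we have
\[\Phi=\sum_Pz^{\lambda(P)}\sum_M\xi^P(\xi^M)^2\,Y^{c(P)+2c(M)}.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nilpotent}, the restriction $|X|\leq\delta$ in \eqref{eq:Phi} can be dropped. Expand each $D(G-V(X))$ by Lemma~\ref{lem:det}. A term is then specified by a path $P$ and two matchings $X,X'$, all three being vertex-disjoint. Collecting the terms with the same $P$ and $M=X\cup X'$, we get
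\[\Phi=\sum_Pa^P\sum_M\sum_{X\subseteq M}u^X(a^{M\setminus X})^2=\sum_Pa^P\sum_M\prod_{e\in M}(u_e+a_e^2).\]
In characteristic two, $u_e+a_e^2=\xi_e^2Y^{2c(e)}$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:algorithm}$]
Let $\mathrm{opt}$ be the minimum cost of an $s$--$t$ path of weight $\alpha$, possibly $\infty$. By Lemma~\ref{lem:Phi} and $c\geq0$, the coefficient of $z^\alpha Y^j$ is identically zero for $j<\mathrm{opt}$.

Suppose that $\mathrm{opt}<\infty$. The coefficient of $z^\alpha Y^{\mathrm{opt}}$ contains the monomial $\xi^P$ of an optimal path $P$. This monomial is not canceled, because distinct pairs $(P,M)$ give distinct monomials. The coefficient is therefore a non-zero polynomial in the $\xi_e$, and its degree is less than $n$. By the Schwartz--Zippel lemma, {\sc ComputeCost} errs with probability at most $n/|\FF|$.

Hence, with probability at least $1-1/n$, all of the at most $|E|+1$ calls in {\sc FindPath} are correct. If a feasible path exists, the final graph then contains an optimal path $P$. It has no other edge, since an edge outside $P$ would have been deleted in its turn.

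The sum \eqref{eq:Phi} has at most $(|E|+1)^\delta$ terms. As $\Phi$ has degree at most $nC$ in $Y$, we can work in $\FF[\Gamma][Y]/(Y^{nC+1})$. Each determinant over this ring is computed in $\poly(n,|\Gamma|,C)$ time by a division-free algorithm~\cite{Berkowitz}. For the last statement, take $\Gamma=\ZZ_q$ and $\lambda(e)=1$, $c(e)=1$ for every edge.
\end{proof}

\section{Characterization}\label{sec:characterization}
In this section, we associate a graph $G_I$ with a binary CSP instance $I$, and state when $G_I$ has a ``regular'' path. Two ingredients are familiar. Choosing a value by skipping one block of a path goes back to Slivkins~\cite{Slivkins}, and replacing equalities by inequalities is standard in reductions from grid tiling (see~\cite{Book}). The main point here is the order of the visits, which lets a single path play the role of many paths with prescribed ends.

\subsection{Construction}
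Let $I$ have $k$ constraints, each with a nonempty list. By repeating entries, we may assume that all lists have the same number $\nu$ of entries and that the domain is contained in $[\nu]$.

There are $m\coloneqq2k$ occurrences of variables in constraints, and we number them $1,\dots,m$. For $h\in[m]$, let $\tau h$ be the other occurrence in the same constraint. Let $g_h(i)\in[\nu]$ be the value that the $i$-th entry of this constraint gives to the variable of $h$. Let $\sigma$ be a permutation of $[m]$ whose cycles are the sets of occurrences of the individual variables. Then $I$ is satisfiable if and only if some $\varphi\colon[m]\to[\nu]$ satisfies
\begin{equation}\label{eq:csp}
\varphi(\tau h)=\varphi(h)\quad\text{and}\quad g_{\sigma h}(\varphi(\sigma h))=g_h(\varphi(h))\qquad(h\in[m]).
\end{equation}

The graph $G_I$ consists of two vertices $s,t$, a family of disjoint paths called \emph{rails}, and further edges called \emph{connectors}.

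\begin{definition}[Rails]
For each $h\in[m]$, there are five rails. The \emph{selector} $S_h$ has the vertices
\[\pL,\ \pb_1,\pc_1,\pd_1,\pe_1,\ \pb_2,\pc_2,\pd_2,\pe_2,\ \dots,\ \pb_\nu,\pc_\nu,\pd_\nu,\pe_\nu,\ \pR\]
from left to right. Each of the two \emph{rings} $O_h^1,O_h^2$ and the two \emph{wires} $W_h^1,W_h^2$ has the vertices
\[\pL,\ \px_1,\py_1,\ \px_2,\py_2,\ \dots,\ \px_\nu,\py_\nu,\ \pR.\]
We write, e.g., $\pL(X)$ for the vertex $\pL$ of the rail $X$.
\end{definition}

\begin{definition}[Connectors]
We write $u\to v$ for a connector with tail $u$ and head $v$. For each $h\in[m]$, there are the following six \emph{bundles}, each of which has one edge for every $i\in[\nu]$:
\begin{align*}
\pb_i(S_h)&\to\py_i(O_h^1), & \px_i(O_h^1)&\to\py_i(W_h^1), & \px_i(W_h^1)&\to\pe_i(S_{\tau h}),\\
\pd_i(S_h)&\to\py_{g_h(i)}(O_h^2), & \px_i(O_h^2)&\to\py_i(W_h^2), & \px_{g_{\sigma h}(i)}(W_h^2)&\to\pc_i(S_{\sigma h}).
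\end{align*}
The other connectors are called \emph{links}. They are $s\to\pL(S_1)$ and, for each $h\in[m]$,
\begin{gather*}
\pR(O_h^1)\to\pL(O_h^1),\qquad \pR(O_h^2)\to\pL(O_h^2),\\
\pR(W_h^1)\to\pL(W_{\tau h}^1),\qquad \pR(S_h)\to\pL(W_{\sigma^{-1}h}^2),\qquad \pR(W_h^2)\to\pL(S_{h+1}),
\end{gather*}
where $\pL(S_{m+1})$ means $t$.
\end{definition}

There are $6m$ bundles and $5m+1$ links, and $G_I$ has size $O(m\nu)$. Every rail contains the head of exactly one link, at $\pL$, and the tail of exactly one link, at $\pR$. We stress that a path may traverse every edge of $G_I$ in either direction.

Number the vertices of each rail $0,1,2,\dots$ from the left. Then $\pL,\pc_i,\pe_i,\py_i$ have even positions, and $\pb_i,\pd_i,\px_i,\pR$ have odd positions. Consequently, \emph{on the rails, all heads of connectors are even and all tails are odd.}

\subsection{Regular paths}
Deleting $s$, $t$, and all connectors from an $s$--$t$ path $P$ leaves disjoint subpaths of rails, possibly single vertices. We call them the \emph{segments} of $P$. Let $B(P)$ denote the number of bundle edges in $P$.

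\begin{definition}
An $s$--$t$ path $P$ in $G_I$ is \emph{regular} if it contains all links, satisfies $B(P)=6m$, and traverses each of its connectors forward.
\end{definition}

The definition says nothing about the order of the links, the distribution of the bundle edges among the bundles, or the directions of the segments.

\begin{theorem}\label{thm:characterization}
The graph $G_I$ has a regular path if and only if $I$ is satisfiable. In that case, it has a regular path all of whose segments are traversed from left to right.
\end{theorem}

The ``if'' part and the last statement are checked directly. Take $\varphi$ satisfying \eqref{eq:csp}, and start with the link at $s$. For $h=1,\dots,m$, put $i\coloneqq\varphi(h)$ and $j\coloneqq g_h(i)$, and traverse the following eleven segments, read row by row:
\[\begin{array}{lllll}
S_h[\pL,\pb_i], & O_h^1[\py_i,\pR], & O_h^1[\pL,\px_i], & W_h^1[\py_i,\pR], & W_{\tau h}^1[\pL,\px_i],\\[1mm]
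S_h[\pe_i,\pR], & W_{\sigma^{-1}h}^2[\pL,\px_j],\\[1mm]
S_h[\pc_i,\pd_i], & O_h^2[\py_j,\pR], & O_h^2[\pL,\px_j], & W_h^2[\py_j,\pR].
\end{array}\]
Here $X[u,v]$ is the subpath of the rail $X$ from $u$ to $v$. Consecutive segments are joined by forward connectors, and the last one is joined to $\pL(S_{h+1})$. Each link and each bundle is used exactly once.

The segments on a selector or a ring are clearly disjoint. On $W_h^1$, one segment ends at $\px_{\varphi(\tau h)}$ and the other starts at $\py_{\varphi(h)}$. On $W_h^2$, the corresponding indices are $g_{\sigma h}(\varphi(\sigma h))$ and $g_h(\varphi(h))$. By \eqref{eq:csp}, these segments are also disjoint. Hence we have a regular path as desired.

The ``only if'' part is proved in Section~\ref{sec:proof}.

\section{Hardness}\label{sec:hardness}
In this section, we assume Theorem~\ref{thm:characterization} and express regularity by each kind of constraint. Let $\Lambda$ denote the number of edges of $G_I$ outside the bundles.

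\subsection{Lengths modulo $q$ (proof of Theorem~\ref{thm:modular})}
Weights do not depend on the direction of traversal, but alternating signs along the rails can still force directions. Give the sign $(-1)^j$ to the rail edge between positions $j$ and $j+1$. Let $A(P)$ be the sum of the signs of the rail edges in $P$.

\begin{lemma}\label{lem:sign}
Every $s$--$t$ path $P$ in $G_I$ satisfies $|A(P)|\leq B(P)+5m$. If $B(P)\leq6m$ and $A(P)=11m$, then $P$ is regular. If $I$ is satisfiable, then some $s$--$t$ path $P$ has $B(P)=6m$ and $A(P)=11m$.
\end{lemma}

\begin{proof}
A segment between positions $i\leq j$ contributes $(j\bmod2)-(i\bmod2)\in\{-1,0,1\}$ to $A(P)$. The number of segments is one less than the number of connectors in $P$, so it is at most $B(P)+5m$. This proves the inequality.

Suppose that $B(P)\leq6m$ and $A(P)=11m$. Then $B(P)=6m$, all links are used, and every segment has one even end and one odd end. The first segment is entered at the even vertex $\pL(S_1)$. A segment entered at its even end is left at its odd end. That end must be the tail of the next connector, whose head is even or is $t$. By induction, all connectors in $P$ are traversed forward.

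Finally, the path in the last statement of Theorem~\ref{thm:characterization} has $11m$ segments. Each of them has an even left end and an odd right end, and so contributes $1$.
\end{proof}

We use one of the following two choices of integers $K$ and $T$:
\begin{itemize}
\item[(i)] for $q>22m$, let $K\coloneqq0$ and $T\coloneqq6m$;
\item[(ii)] for $q\geq6m(22m+5)$, let $K\coloneqq22m+2$ and $T\coloneqq\lfloor q/(22m+5)\rfloor\geq6m$.
\end{itemize}
In either case, define $w(P)\coloneqq A(P)+K\cdot B(P)$ and $p\coloneqq11m+6mK$.

\begin{lemma}\label{lem:residue}
If $B(P)\leq T$ and $w(P)\equiv p\pmod q$, then $P$ is regular.
\end{lemma}

\begin{proof}
For choice (i), we have $|w(P)|\leq11m$ by Lemma~\ref{lem:sign}. Since $q>22m$, the congruence gives $A(P)=11m$, and the same lemma applies.

For choice (ii), write $B\coloneqq B(P)$. Lemma~\ref{lem:sign} gives
\[(K-1)B-5m\leq w(P)\leq(K+1)B+5m.\]
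Thus both $w(P)$ and $p=6m(K+1)+5m$ lie between $-5m$ and $(K+1)T+5m$. As $(K+1)T+10m<(K+3)T\leq q$, we get $w(P)=p$.

If $B<6m$, the upper bound above is less than $p$. If $B>6m$, the lower bound is at least $(K-1)(6m+1)-5m=p+1$. Hence $B=6m$ and $A(P)=11m$, and $P$ is regular by Lemma~\ref{lem:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:modular}$]
Subdivide $G_I$ as follows. A rail edge becomes a path of length $1$ if its sign is $1$, and of length $q-1$ otherwise. A link becomes a path of length $q$. A bundle edge becomes a path of length $\Delta\coloneqq K+q(\Lambda+1)$.

The resulting unweighted graph has size polynomial in $m$, $\nu$, and $q$. Its $s$--$t$ paths correspond bijectively to those of $G_I$. The length $\ell(P)$ of the path corresponding to $P$ satisfies
\[\ell(P)\equiv w(P)\pmod q,\qquad B(P)\Delta\leq\ell(P)<(B(P)+1)\Delta.\]
By Lemmas~\ref{lem:sign} and \ref{lem:residue} and Theorem~\ref{thm:characterization}, we obtain the following.
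\begin{itemize}
\item If $I$ is satisfiable, some $s$--$t$ path of length $p$ modulo $q$ is shorter than $(6m+1)\Delta$.
\item Otherwise, every $s$--$t$ path of length $p$ modulo $q$ has length at least $(T+1)\Delta$.
\end{itemize}

For (1), use choice (i) with the least power of two $q>22m$. An exact algorithm then decides $I$. Since $q=\Theta(k)$ and the reduction takes polynomial time, both assertions follow.

For (2), use choice (ii) with the least power of two $q$ such that
\[q\geq\rho(q)(6m+1)(22m+5).\]
Such a $q$ exists because $\rho(q)=o(q)$. It is computable from $k$, and it is large enough for (ii) because $\rho(q)\geq1$. If $I$ is satisfiable, a $\rho(q)$-approximation algorithm returns a feasible path of length less than
\[\rho(q)(6m+1)\Delta\leq\frac{q\Delta}{22m+5}<(T+1)\Delta.\]
Otherwise, no feasible path is this short. Hence the algorithm decides $I$ in FPT time.
\end{proof}

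\subsection{Forbidden labels (proof of Theorem~\ref{thm:labels})}
\begin{proof}[Proof of Theorem~$\ref{thm:labels}$]
Let $Q\coloneqq11m+1$. In each case, we label $G_I$ so that an $s$--$t$ path $P$ with $B(P)\leq6m$ is feasible if and only if it is regular. The rail edges always receive the label $0$.

For (a) and (b), give every connector the label $1$. Such a path $P$ has at most $Q$ connectors. Its label in $\ZZ$ therefore lies between $-Q$ and $Q$, and equals $Q$ exactly when $P$ is regular. For (a), we forbid the $q=2Q$ labels $-Q,\dots,Q-1$. For (b), we take $q=2Q+1$ and prescribe the label $Q$.

For (c), take $q=Q$. Assign distinct unit vectors of $(\ZZ_a)^q$ to the $6m$ bundles and the $5m+1$ links, where all edges in one bundle share a label. Prescribe the all-one vector. A feasible path uses every link and every bundle, and hence uses each exactly once if $B(P)\leq6m$. Since $-1\neq1$ in $\ZZ_a$, it traverses them forward. Conversely, a regular path uses each bundle exactly once (Claim~\ref{cl:once} below), and so it is feasible.

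Now subdivide each bundle edge into $2\Lambda$ consistently directed edges. One of them keeps the label, and the others receive $0$. By Theorem~\ref{thm:characterization}, the optimal length is at most $(12m+1)\Lambda$ if $I$ is satisfiable, and at least $(12m+2)\Lambda$ otherwise. An exact algorithm distinguishes the two cases, and so does a $(1+\varepsilon)$-approximation with $\varepsilon=1/(12m+2)$. Since $q=\Theta(k)$ and $\varepsilon$ depends only on $k$, all assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:disjoint}$]
By listing each constraint twice, we may assume that $\sigma$ has no fixed point. Delete $s$, $t$, and all links from $G_I$. For each $h\in[m]$, take the five terminal pairs $(\pL(X),\pR(X'))$, where $(X,X')$ is one of
\[(S_h,O_h^1),\quad(O_h^1,W_h^1),\quad(W_{\tau h}^1,S_h),\quad(W_{\sigma^{-1}h}^2,O_h^2),\quad(O_h^2,W_h^2).\]
In each pair except the fourth, the two rails are joined by exactly one bundle, which is directed from $X$ to $X'$. In the fourth pair, no bundle joins them. The only route with two bundle edges passes through $S_h$, and it uses both forward.

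Hence any solution uses at least $6m$ bundle edges. If it uses exactly $6m$, then adding the links turns it into a regular path. Conversely, if $I$ is satisfiable, then the path constructed after Theorem~\ref{thm:characterization} splits at its links into such a solution. The subdivision and the choice of $\varepsilon$ in the preceding proof complete the reduction.
\end{proof}

\section{Proof of Characterization (Necessity Part of Theorem~\ref{thm:characterization})}\label{sec:proof}
Throughout this section, let $P$ be a regular path in $G_I$. We show that \eqref{eq:csp} has a solution.

\subsection{Proof sketch}
The rings force $P$ to use every bundle, and then $B(P)=6m$ forces it to use each bundle only once. Every ring and wire consequently carries two segments, whose disjointness gives an inequality between two indices.

A selector carries three segments, whose ends could locally be paired in several ways. Only one pairing is compatible with $P$ being a single path, and it places one segment between the other two. This gives further inequalities. Together, the inequalities close up into cycles and so become the equalities~\eqref{eq:csp}.

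\subsection{Rings and wires}
\begin{claim}\label{cl:once}
$P$ contains exactly one edge of each bundle.
\end{claim}

\begin{proof}
All connectors in $P$ are traversed forward. Hence, for each rail $X$, the number of connectors in $P$ with head in $X$ equals the number with tail in $X$, as both count the segments in $X$. The links contribute one to each number.

Applying this to $O_h^j$ and $W_h^j$, we see that $P$ uses the same number $n_{h,j}$ of edges from three bundles: the one entering $O_h^j$, the one from $O_h^j$ to $W_h^j$, and the one leaving $W_h^j$. These triples partition the bundles.

The path $P$ starts outside $O_h^j$ and contains the link of $O_h^j$, both ends of which lie in $O_h^j$. It must therefore enter $O_h^j$ by a bundle edge, and so $n_{h,j}\geq1$. There are $2m$ pairs $(h,j)$, and $3\sum_{h,j}n_{h,j}=6m$. Thus every $n_{h,j}$ equals $1$.
\end{proof}

\begin{claim}\label{cl:wire}
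On each ring and each wire, $P$ has exactly two segments. One runs from $\pL$ to some $\px_i$, the other runs from some $\py_j$ to $\pR$, and $i\leq j$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:once}, there are two segments. Their first vertices are $\pL$ and some $\py_j$, and their last vertices are $\pR$ and some $\px_i$. A segment from $\pL$ to $\pR$ would cover the entire rail and leave no room for the other. Hence the ends are paired as stated. By disjointness, $\px_i$ is to the left of $\py_j$, which means $i\leq j$.
\end{proof}

\subsection{Selectors}
By Claim~\ref{cl:once}, $P$ has three segments on each selector $S_h$. Their first vertices are $\pL$, $\pc_{\gamma(h)}$, and $\pe_{\eta(h)}$, and their last vertices are $\pR$, $\pb_{\beta(h)}$, and $\pd_{\theta(h)}$, for some indices $\beta(h),\gamma(h),\theta(h),\eta(h)\in[\nu]$. We do not yet know how these ends are paired.

\begin{claim}\label{cl:selector}
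For each $h\in[m]$, we have $\beta(h)\leq\gamma(h)\leq\eta(h)$ and $\beta(h)\leq\theta(h)\leq\eta(h)$.
\end{claim}

\begin{proof}
Claim~\ref{cl:wire} determines where $P$ next meets a selector after leaving $S_h$.
\begin{description}
\item[Case 1.] Suppose that it leaves at $\pb_{\beta(h)}$. It traverses the right and then the left segment of $O_h^1$, the right segment of $W_h^1$, and the left segment of $W_{\tau h}^1$. Since $\tau\tau h=h$, it returns to $S_h$ at $\pe_{\eta(h)}$.
\item[Case 2.] Suppose that it leaves at $\pR$. It traverses the left segment of $W_{\sigma^{-1}h}^2$ and returns to $S_h$ at $\pc_{\gamma(h)}$.
\item[Case 3.] Suppose that it leaves at $\pd_{\theta(h)}$. It traverses the right and then the left segment of $O_h^2$, and the right segment of $W_h^2$. It then reaches $\pL(S_{h+1})$, or $t$ if $h=m$.
\end{description}
In particular, the indices of the selectors never decrease along $P$. The first visit to $S_h$ starts at $\pL$, and the visit ending at $\pd_{\theta(h)}$ is the last of the three.

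The first segment cannot end at $\pR$, because it would cover $S_h$. Hence it ends at $\pb_{\beta(h)}$. By Case~1, the second segment starts at $\pe_{\eta(h)}$, and its only possible end is $\pR$. The third segment joins $\pc_{\gamma(h)}$ to $\pd_{\theta(h)}$. It is disjoint from the other two, so both of its ends lie strictly to the right of $\pb_{\beta(h)}$ and strictly to the left of $\pe_{\eta(h)}$. The order of the vertices on $S_h$ now gives the inequalities.
\end{proof}

We finish the proof by following the indices through the bundles. The path $P$ enters $O_h^1$ at $\py_{\beta(h)}$. It leaves $O_h^1$ at some $\px_i$ and enters $W_h^1$ at $\py_i$. The bundle edge by which it leaves $W_h^1$ has tail $\px_{\eta(\tau h)}$. Applying Claim~\ref{cl:wire} to both rails, we get $\eta(\tau h)\leq i\leq\beta(h)$. The same holds with $h$ and $\tau h$ exchanged, so Claim~\ref{cl:selector} yields
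\[\beta(h)\leq\eta(h)\leq\beta(\tau h)\leq\eta(\tau h)\leq\beta(h).\]
Thus equality holds throughout. By Claim~\ref{cl:selector} again, the four indices $\beta(h),\gamma(h),\theta(h),\eta(h)$ have a common value $\varphi(h)$, and $\varphi(\tau h)=\varphi(h)$.

Similarly, $P$ enters $O_h^2$ at $\py_{g_h(\varphi(h))}$, and the bundle edge by which it leaves $W_h^2$ has tail $\px_{g_{\sigma h}(\varphi(\sigma h))}$. Two applications of Claim~\ref{cl:wire} give
\[g_{\sigma h}(\varphi(\sigma h))\leq g_h(\varphi(h))\qquad(h\in[m]).\]
Going around each cycle of $\sigma$, we see that these are all equalities. Hence $\varphi$ satisfies \eqref{eq:csp}, and $I$ is satisfiable. This completes the proof of Theorem~\ref{thm:characterization}. \qed

\end{document}
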